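\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\lik}{\mathfrak{k}}
\newcommand{\lih}{\mathfrak{h}}
\newcommand{\weyl}{\mathfrak{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\IH}{I\!H}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\git}{/\!\!/}

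\begin{document}
\pagestyle{plain}

\title{Equivariant cohomology and the integral intersection cohomology of symplectic quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let a compact Lie group $K$ act on a symplectic manifold $M$ with moment map $\mu$, put $Z=\mu^{-1}(0)$, and let $X=Z/K$ be the symplectic quotient. Our standing assumptions are that $Z$ is compact, that $X$ is connected, and that some point of $Z$ has finite stabiliser. If $K$ acts freely on $Z$ then $H^*_K(Z;R)\cong H^*(X;R)$ for every ring $R$. Kiem and Woolf \cite[Theorem 4.9]{kw}, extending work of Kiem \cite{kiem}, found a rational substitute for singular quotients. When the action is \emph{weakly balanced}, the Kirwan map restricts to an isomorphism
$$
V^*_{\tr}(Z;\qq)\stackrel{\sim}{\longrightarrow}\IH^*(X;\qq).
$$
Here $V^*_{\tr}\subset H^*_K(Z)$ is defined by truncating along the fixed loci of the stabilisers, and the intersection pairing is given by the cup product.

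Circle actions are treated without any balancing condition in \cite{lt} and \cite[\S5]{kw}. The Kirwan map and the pairings are studied further in \cite{kw2,jkkw}. For algebraic quotients, intersection cohomology is always a summand of equivariant cohomology \cite{k3,woolf,kinjo}, and for symmetric actions the other summands are now known explicitly \cite{bdikp,hk}. All of this work has coefficients of characteristic zero. Its general results depend on the hard Lefschetz theorem or the decomposition theorem, and both fail modulo a prime.

In this paper we extend the theorem of Kiem and Woolf to integral and modular coefficients, and to arbitrary actions. Call a prime \emph{good} if it divides neither the order of the Weyl group nor the number of components of any stabiliser of the maximal torus near $Z$. Take $R$ to be $\qq$, or $\ff_p$ or $\zz_p$ with $p$ good, or $\zz[1/N]$ with $N$ sufficiently divisible. In \S\ref{kirwan map} we define, for \emph{every} action, a submodule $V^*(Z;R)$ of $H^*_K(Z;R)$ by conditions along the fixed loci, and construct an isomorphism
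$$
\kappa:V^*(Z;R)\stackrel{\sim}{\longrightarrow}H^*(X;\cE),
$$
where $\cE$ is a self-dual complex determined by the action (Theorem \ref{main}). This complex is the intersection cohomology complex $\IC(X;R)$ whenever a theorem of this kind is possible, that is, whenever $\IC(X;R)$ is a summand of the push-down $\cC_K(Z;R)$ of the constant sheaf on $EK\times_KZ$ (Theorem \ref{comparison}). This is always so in characteristic zero. It is so at a good prime $p$ if certain explicit rings, built from the weights on the symplectic slices, have no $p$-torsion. For each $p$ there is an action of a $2$-torus with connected stabilisers for which it fails.

In \S\ref{cosupport} we show that there is no such obstruction for \emph{almost-balanced} actions. For weakly balanced actions the theorem of Kiem and Woolf holds as stated, with their truncated subspace, as soon as the bad primes are inverted. An example for $SU(3)$ shows that the truncated subspace can be too small, even over $\qq$, when the action is only almost-balanced, so the change of subspace in \S\ref{kirwan map} is necessary. For almost-balanced actions we also obtain a criterion valid at all primes: $\IH^*(X;R)\to H^*_K(Z;R)$ is a split injection exactly when some linear form on $H^*_K(Z;R)$ takes the value $1$ on the class of a point.

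In \S\ref{bundles} we apply this criterion to the moduli space of semistable bundles of rank $r$ and degree $d$ on a Riemann surface of genus $g\geq2$, with $(r,g)\neq(2,2)$. Its intersection cohomology over a subring $R$ of $\qq$ embeds in equivariant cohomology under the natural map if and only if $\gcd(r,d)$ is invertible in $R$. Moreover
$$
\IH^*(X;\zz)\text{ has $p$-torsion}\iff p\text{ divides }\gcd(r,d).
$$
In the coprime case this is the theorem of Atiyah and Bott \cite{ab} that the cohomology is torsion-free.

Two things are left open at bad primes. We have no construction there for unbalanced actions, and for weakly balanced ones we describe the image of intersection cohomology only when $H^*_K(Z;R)$ is torsion-free.

The proofs replace hard Lefschetz by the vanishing of odd cohomology. This idea comes from the theory of parity sheaves of Juteau, Mautner and Williamson \cite{jmw}; see also \cite{hw}. Their theory requires strata without odd cohomology, which we do not have. Instead we obtain global splittings from duality, by integrating over a nearby regular reduction.

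\tableofcontents

\section{Intersection cohomology and even complexes}
\label{intersection}

Throughout, $R$ is a principal ideal domain. Its \emph{residue fields} are its quotients by maximal ideals. Tensor products of complexes are derived.

Let $X$ be a compact oriented pseudomanifold of dimension $2n$, with a topological stratification by connected strata of even dimension. Suppose that exactly one stratum $X^\circ$ is open, and call the others singular. For a stratum $\jmath_S:S\hookrightarrow X$ put $n_S=\frac12\operatorname{codim}S$. We work with bounded below complexes whose cohomology sheaves are locally constant and finitely generated along the strata. The \emph{stalk} and \emph{costalk} of $\cA$ at $x\in S$ are $H^*_x(\cA)$ and $H^*_x(\jmath_S^!\cA)$. For bounded $\cA$ put $\cA^\vee=R\mathcal{H}om(\cA,\omega_X[-2n])$, where $\omega_X$ is the dualising complex. A morphism is an isomorphism if it becomes one over every residue field.

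A complex satisfies \emph{support} if, along each singular stratum $S$, its stalks vanish in degrees $\geq n_S$. It satisfies \emph{cosupport} if its costalks there vanish in degrees $\leq n_S$. A local system $\cL$ of free modules on $X^\circ$ has a unique extension $\IC(X;\cL)$ satisfying both \cite{gm2}. If $U$ and $U\sqcup S$ are open unions of strata, there is an exact sequence
\begin{equation}
\label{homs}
\Hom(\jmath_S^*\cA,\jmath_S^!\cB)\to\Hom_{U\cup S}(\cA,\cB)\to\Hom_U(\cA,\cB)\to\Hom(\jmath_S^*\cA,\jmath_S^!\cB[1]).
\end{equation}
So if $\cA$ satisfies support and $\cB$ satisfies cosupport, morphisms $\cA\to\cB$ over $X^\circ$ extend uniquely to $X$. In particular the orientation extends uniquely to a morphism $\IC(X;R)\to\IC(X;R)^\vee$, which defines the intersection pairing. It is an isomorphism over a field, but not in general over $\zz$ \cite{gs}.

Call a complex \emph{even} if its stalks and costalks are free and vanish in odd degrees. This holds exactly when it holds over every residue field. Over a field, let $J_x(\cA)$ be the image of the costalk at $x\in S$ in the stalk. It consists of the germs of classes which vanish off $S$. (Compare the intersection forms of \cite[\S3]{jmw}.) If $\cA$ is even and $U_x$ is a distinguished neighbourhood of $x$, the long exact sequence of $(U_x,U_x\setminus S)$ breaks into
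\begin{gather}
\label{ses1}
0\to J_x(\cA)\to H^*_x(\cA)\to H^{\mathrm{even}}(U_x\setminus S;\cA)\to0,\\
\label{ses2}
0\to H^{\mathrm{odd}}(U_x\setminus S;\cA)[-1]\to H^*_x(\jmath_S^!\cA)\to J_x(\cA)\to0.
\end{gather}

\begin{definition}
A complex $\cA$ is \emph{minimal} if it is even, its restriction to $X^\circ$ is a local system in degree $0$, and $J_x(\cA\otimes k)=0$ for all $x\notin X^\circ$ and all residue fields $k$.
\end{definition}

\begin{lemma}
\label{minimal}
The following hold on $X$, and on any open union of strata.
\begin{enumerate}
\item A minimal complex is bounded and its dual is minimal.
\item A morphism of minimal complexes which is an isomorphism over $X^\circ$ is an isomorphism.
\item If $\IC(X;\cL\otimes k)$ is even for every residue field $k$, then any minimal extension $\cA$ of $\cL$ is isomorphic to $\IC(X;\cL)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since stalks and costalks are free, we may assume that $R$ is a field. By (\ref{ses1}) and (\ref{ses2}), the stalk and costalk of a minimal complex at a singular point are the even part and the shifted odd part of its cohomology on $U_x\setminus S$. Boundedness and (2) follow by induction over the strata. Duality transposes the map from costalk to stalk, up to an even shift, and this completes (1). In (3), $\IC(X;\cL)$ is minimal for degree reasons. If $\cA$ agrees with it before a stratum $S$ is added, the two have the same stalks and costalks on $S$. So $\cA$ satisfies support and cosupport along $S$.
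\end{proof}

\section{Singular symplectic quotients}
\label{singular}

We return to the quotient $X=Z/K$, of dimension $2n$. The group $K$ may be disconnected, since such groups arise in the induction. We shrink $M$ to an invariant neighbourhood of $Z$ whenever convenient. For a group $G$ we write $G_0$ for the identity component, $G_q$ for the stabiliser of a point $q$, and $H^*_G$ for $H^*(BG)$.

Let $z\in Z$ have stabiliser $H$. The symplectic slice at $z$ is a unitary $H$-module $F_z\oplus W_z$, where $F_z$ is the subspace fixed by $H$. Let $Z_W\subset W_z$ be the zero set of the quadratic moment map. By \cite{sl}, neighbourhoods of $Kz$ in $M$ and in $Z$ are modelled on
\begin{equation}
\label{model}
\big(K\times_H((\lik/\lih)^*\times W_z)\big)\times F_z\qquad\text{and}\qquad(K\times_HZ_W)\times F_z.
\end{equation}
The components of the orbit type pieces stratify $X$ as in \S\ref{intersection}. The open stratum is connected and dense, so stabilisers over it are finite. The normal cone to the stratum through $[z]$ is $Z_W/H\cong W_z\git H^\cc$. If $\cN_z\subset W_z$ is the nullcone, the inclusion $Z_W\setminus\{0\}\subset W_z\setminus\cN_z$ is an equivariant homotopy equivalence \cite{neeman}.

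Let $P$ be a representation of $\pi_0K$ on a free $R$-module of finite rank. It defines a local system on $EK\times_KZ$, whose derived push-down to $X$ we denote by $\cC_K(Z;P)$. By (\ref{model}) this complex is constructible, and its stalk and costalk at $[z]$ are
\begin{equation}
\label{stalks}
H^*_H(W_z;P)\qquad\text{and}\qquad H^*_H(W_z,W_z\setminus\cN_z;P).
\end{equation}

\subsection{Fixed loci}

A \emph{fixed locus} is a pair $(H_0,Y)$, where $H_0\neq1$ is the identity component of the stabiliser of a point of $Z$, and $Y$ is the component of $Z^{H_0}$ through that point. We usually write just $Y$. Let $I_Z$ be a set of representatives of the finitely many conjugacy classes of fixed loci. Let $N_Y$ be the subgroup of $N_K(H_0)$ preserving $Y$, and put
$$
K_Y=N_Y/H_0,\qquad X_Y=Y/K_Y,\qquad n_Y=n-\tfrac12\dim X_Y.
$$
On the symplectic submanifold $M^{H_0}$ the moment map takes values in $(\lik^*)^{H_0}$, and its $\lih^*$-component is locally constant. So near $Y$ it is a moment map for $K_Y$ with zero set $Y$. Thus $(K_Y,Y)$ satisfies the standing assumptions, and $\dim K_Y<\dim K$. Let $\nu_Y:X_Y\to X$ be the natural map. Call $y\in X_Y$ \emph{generic} if $\nu_Y$ maps a neighbourhood of $y$ into a single stratum.

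\begin{lemma}
\label{loci}
The map $\nu_Y$ has finite fibres. Over each stratum of $X$ it is a covering whose sheets lie in strata of $X_Y$. Generic points lie in $X_Y^\circ$.

A singular point $[z]$ has a generic preimage in $\bigsqcup_{Y\in I_Z}X_Y$ if and only if $(K_z)_0$ fixes no non-zero vector of $W_z$. This preimage is then unique. If we represent it by $z\in Y$, then $(K_z)_0=H_0$.
\end{lemma}

\begin{proof}
Let $z\in Y$ have stabiliser $G\supset H_0$, and put $N=N_Y$. The $N$-orbits in $(K/G)^{H_0}$ are open, hence finite in number. So the fibres are finite, and by (\ref{model}) a neighbourhood of $Nz$ in $Y$ is
$$
(N\times_{N\cap G}Z_W^{H_0})\times F_z.
$$
This gives the covering property. It also shows that $z$ represents a generic point exactly when $Z_W^{H_0}=\{0\}$, and that such a point lies in $X_Y^\circ$.

Suppose that $z$ lies over $X_Y^\circ$. Then $(N\cap G)/H_0$ is finite, so the moment map vanishes on $W_z^{H_0}$, and $Z_W^{H_0}=W_z^{H_0}$. The vectors of this space whose stabiliser has dimension greater than $\dim H_0$ form a real algebraic subset, which is either everything or nowhere dense. Since $X_Y^\circ$ is connected and dense, the non-empty open set of points with $(K_z)_0=H_0$ is therefore dense in $Y$. Hence $z\in Y$ represents a generic point if and only if $(K_z)_0=H_0$ and $W_z^{H_0}=0$. Finally, if $z$ and $gz$ both represent generic points, then $g$ conjugates one fixed locus to the other. So the loci are equal and $g\in N_Y$.
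\end{proof}

\subsection{Good primes}

For a compact group $G$ with maximal torus $A$, put $\weyl_G=N_G(A)/A$. This finite group surjects onto $\pi_0G$. If its order is invertible in $R$, then $H^*(BG;P)=(H^*_A\otimes P)^{\weyl_G}$ is free and lies in even degrees. Let $T$ be a maximal torus of $K$.

\begin{definition}
A prime $p$ is \emph{good} if it divides neither $|\weyl_K|$ nor any $|\pi_0T_q|$, for $q$ in some $K$-invariant neighbourhood of $Z$. Otherwise it is \emph{bad}. The ring $R$ is \emph{good} if every bad prime is invertible in it.
\end{definition}

There are only finitely many bad primes, because $Z$ is compact. We take the neighbourhood to be $M$. The next lemma does not use the symplectic form. In particular it applies when $M$ is a point.

\begin{lemma}
\label{torus}
Let $p$ be good, let $g\in K$ have order a power of $p$, and let $M'$ be a component of $M^g$. Then $g$ lies in a torus which is central in $C_K(g)_0$ and acts trivially on $M'$.
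\end{lemma}

\begin{proof}
Since $p\nmid|\pi_0K|$ we may assume that $g\in T$. Put $L=C_K(g)_0$. The subgroup $T'\subset T$ acting trivially on $M'$ is the stabiliser of a general point of $M'$, so $g\in T'_0$. The group $\weyl_L$ preserves $T'_0$. The image of the homomorphism $b\mapsto\prod_{w\in\weyl_L}w(b)$ on $T'_0$ is a torus fixed by $\weyl_L$, hence central in $L$. It contains $g^{|\weyl_L|}$, and therefore $g$.
\end{proof}

\begin{lemma}
\label{heredity}
A good prime $p$ is good for the action of $K_z$ on $W_z$, and for the action of $K_Y$ near $Y$. It does not divide $|\weyl_{N_Y}|$.
\end{lemma}

\begin{proof}
An element of order $p$ in the component group of a compact Lie group lifts to an element of $p$-power order. So by Lemma \ref{torus}, for any connected subgroup $\Lambda\subset K$ and any $q\in M$,
\begin{equation}
\label{components}
p\nmid|\pi_0C_K(\Lambda)|\qquad\text{and}\qquad p\nmid|\pi_0(C_K(\Lambda)\cap K_q)|.
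\end{equation}
For a torus $A\subset K$, the group $N_K(A)/C_K(A)$ is a subquotient of $\weyl_K$. Hence a closed subgroup $G$ with maximal torus $A$ has $p\nmid|\weyl_G|$, provided that $p\nmid|\pi_0C_G(A)|$.

For $G=K_z$ this proviso is (\ref{components}). A small vector in $W_z$ has the same stabiliser as a point $q\in M$ with $K_q\subset K_z$. As $A_q$ is open in $C_K(A)\cap K_q$, the first assertion follows.

Now let $A$ and $A'$ be maximal tori of $H_0$ and $C_K(H_0)$. Then $AA'$ is a maximal torus of $N_Y$, and $A'$ maps onto one of $K_Y$. An automorphism of $H_0$ fixing $A$ pointwise is conjugation by an element of $A$. So $\pi_0C_{N_Y}(AA')$ is a subquotient of $\pi_0C_K(H_0A')$. By (\ref{components}), $p$ does not divide the order of $\weyl_{N_Y}$, or of its quotient $\weyl_{K_Y}$. For $q\in M^{H_0}$, the stabiliser of $q$ in the maximal torus of $K_Y$ is a quotient of $A'_q$, which is open in $C_K(H_0A')\cap K_q$. Apply (\ref{components}) once more.
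\end{proof}

\subsection{The ideal of the nullcone}

Let $R$ be good. Let $z\in Z$, and let $A$ be a maximal torus of $H_0=(K_z)_0$. Write $\varpi\in H^*_A$ for the product of the positive roots of $H_0$. For a cocharacter $\beta$ of $A$, let $e_\beta$ be the product, with multiplicities, of the weights $\alpha$ of $W_z$ with $\langle\alpha,\beta\rangle\leq0$. Define $J_z(R)\subset H^*_{H_0}$ to be the ideal spanned by the polynomials
\begin{equation}
\label{generators}
\sum_{w\in\weyl_{H_0}}w\Big(\frac{f\,e_\beta}{\varpi}\Big),
\end{equation}
for all $\beta$ and all $f\in H^*_A$. It is zero if $W_z^{H_0}\neq0$.

\begin{proposition}
\label{nullcone}
Over a good field $k$, the group $H^*_{H_0}(W_z,W_z\setminus\cN_z)$ vanishes in odd degrees, and its image in $H^*_{H_0}$ is $J_z(k)$. Consequently $\cC_K(Z;P)$ is even over any good ring, and over a good field
$$
J_{[z]}(\cC_K(Z;P))=(P\otimes J_z(k))^{\pi_0K_z}.
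$$
\end{proposition}

\begin{proof}
Put $W=W_z$ and $G=H_0^\cc$. We use two forms of the instability stratification; see \cite{hesselink}, \cite[\S\S12--13]{k1} and \cite[\S2]{hoskins}. In each the strata are finite in number, and can be ordered so that their successive unions are closed. A cocharacter $\beta$ determines a parabolic subgroup $\mathsf P_\beta$ of the group which is acting, with Levi factor $L_\beta$.
\begin{enumerate}
\item[(A)] Let $L\supset A$ be a Levi subgroup of $G$, let $E\subset W$ be an $L$-submodule, and let $E^{ss}$ be the semistable set for a character of $L$. The strata of $E\setminus E^{ss}$ have the form $L\times_{\mathsf P_\beta}\tilde O$. Here $\tilde O$ is the preimage in $E^{\beta\geq0}$ of an $L_\beta$-invariant Zariski open set $O\subset E^{\beta=0}$.
\item[(B)] The strata of $\cN_z$ have the form $G\times_{\mathsf P_\beta}\tilde O$. Here $\tilde O$ is the preimage in $W^{\beta\geq i}$ of the semistable set $O\subset W^{\beta=i}$ for a character of $L_\beta$, and $i>0$. The proper map $G\times_{\mathsf P_\beta}W^{\beta\geq i}\to W$ is an isomorphism over the stratum, and its image is the closure of the stratum.
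\end{enumerate}

We claim that in (A) the restriction $H^*_L\to H^*_L(E^{ss})$ is surjective. As in \cite[\S13]{ab}, it suffices to show that the Euler class of the normal bundle of each stratum is not a zero divisor in $H^*_{L_\beta}(O)$. Let $B$ be the largest subtorus of $A$ which is central in $L_\beta$ and acts trivially on $E^{\beta=0}$. Averaging over the Weyl group of $L_\beta$ shows that $H^*_{L_\beta}\to H^*_B$ is onto. So by the Leray--Hirsch theorem, $H^*_{L_\beta}(O)$ has a filtration with graded ring $H^*_{L_\beta/B^\cc}(O)\otimes H^*_B$. As $O$ is connected, the leading term of the Euler class is $1\otimes\prod\alpha|_B$, where the $\alpha$ are weights of $E^{\beta<0}$.

Each $\alpha$ is non-trivial on $B$, because $\beta$ is a cocharacter of $B$. Suppose that $k$ has characteristic $p$ and that $\alpha|_B$ is divisible by $p$. Then every element of order $p$ in $B$ fixes $E^{\beta=0}$ and a vector of weight $\alpha$. By Lemmas \ref{torus} and \ref{heredity}, all these elements lie in $(B\cap\ker\alpha)_0$. This is impossible for a proper subtorus. So the leading term is a non-zero polynomial, which proves the claim.

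It follows that the equivariant cohomology of each stratum in (B) is a quotient of $H^*_{L_\beta}$. By the Gysin sequences, $H^*_G(W,W\setminus\cN_z)$ is even, and is spanned by classes pushed forward from the spaces $G\times_{\mathsf P_\beta}W^{\beta\geq i}$. Push-forward along a flag bundle is surjective, and $W^{\beta\geq i}\subset W^{\beta>0}\subset\cN_z$. So we may use instead the spaces $G\times_{\mathsf B}W^{\beta>0}$, where $\beta$ is arbitrary and $\mathsf B\subset\mathsf P_\beta$ is a Borel subgroup containing $A$. By the localisation formula, the push-forward of $f\in H^*_A$ from such a space is (\ref{generators}), up to sign. The last assertion follows from (\ref{stalks}) on taking $\pi_0K_z$-invariants.
\end{proof}

For $Y\in I_Z$ put $J_Y=J_z$, where $z\in Y$ represents a generic point. The $H_0$-module $T_zM$ is constant along $Y$, and it determines the $H_0$-module $W_z$ at such points. So $J_Y$ is independent of $z$ and invariant under $\pi_0K_Y$.

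\section{Traces}
\label{traces}

Let $\pt\in H^{2n}_K(Z;R)$ be the pull-back of the positive generator of $H^{2n}(X;R)$.

\begin{definition}
A \emph{trace} is a morphism $\cC_K(Z;R)\to\omega_X[-2n]$ whose composite with the unit $R_X\to\cC_K(Z;R)$ is the fundamental class. We write $\int_Z$ for the induced linear form on $H^{2n}_K(Z;R)$.
\end{definition}

By adjunction, morphisms $\cC_K(Z;R)\to\omega_X[-2n]$ are the same as morphisms $R\Gamma(X;\cC_K(Z;R))\to R[-2n]$. So a trace exists exactly when some linear form takes the value $1$ on $\pt$. We find one by moving to a nearby regular value, a device used to compute pairings in \cite[\S4.3]{kw} and \cite{jkkw}.

Suppose that $K$ is connected. Shrink $M$ so that $\mu$ is a proper map to a small ball. The gradient flow of $-|\mu|^2$ is then an equivariant deformation retraction onto $Z$ \cite{lerman}, so equivariant classes on $Z$ extend uniquely to $M$. Let $\xi$ be a regular value in the ball with stabiliser $T$. The $T$-stabilisers on $\mu^{-1}(\xi)$ are finite.

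\begin{lemma}
\label{shift}
Suppose the orders of these stabilisers are invertible in $R$. Let $z$ lie over $X^\circ$, and let $\sigma\in H^*_T(Z;R)$ have degree $\dim K/T$. If the ball is small enough, then
$$
\int_{\mu^{-1}(\xi)/T}\pt\cdot\sigma=\pm\int_{T\backslash Kz}\sigma.
$$
In particular a trace exists if the right hand side is a unit.
\end{lemma}

\begin{proof}
Near $Kz$ the model (\ref{model}) is $(K\times_{K_z}\lik^*)\times F_z$, with moment map $([g,\zeta],v)\mapsto g\zeta$. For a small ball the equation $v=0$ defines a closed submanifold of $M$, whose equivariant Thom class restricts to $\pt$ on $Z$. Near this submanifold $\mu^{-1}(\xi)$ is the product of $F_z$ with a copy of $K/K_z$. Scaling $\xi$ to $0$ is a $T$-equivariant homotopy from this copy to $Kz$.
\end{proof}

\begin{proposition}
\label{trace exists}
A trace exists over every good ring.
\end{proposition}

\begin{proof}
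If $K$ is connected, let $\sigma$ be the product of its positive roots. The integral of $\sigma$ over $T\backslash K$ is the unit $\pm|\weyl_K|$, and this is a multiple of its integral over $T\backslash Kz$. In general, restrict to $K_0$ and to a component $Z'$ of $Z$. This multiplies $\pt$ by the degree of $Z'/K_0\to X$, which divides $|\pi_0K|$.
\end{proof}

A trace and the cup product together give a pairing
\begin{equation}
\label{pairing}
\cC_K(Z;P)\otimes\cC_K(Z;P^*)\longrightarrow\omega_X[-2n].
\end{equation}
Over a good ring the two factors restrict to local systems on $X^\circ$, with stalks $P^{K_z}$ and $(P^*)^{K_z}$, and the pairing between them is perfect.

\section{The Kirwan map at good primes}
\label{kirwan map}

\subsection{The subspace}

Let $R$ be good and let $Y\in I_Z$. By Lemma \ref{heredity}, the spectral sequence of $BN_Y\to BK_Y$ with coefficients in $(H^j_{H_0})^*$ lies in even degrees. So we may choose a class in $H^j(BN_Y;(H^j_{H_0})^*)$ which restricts on the fibre to the identity of $H^j_{H_0}$. By the Leray--Hirsch theorem, multiplication by these classes is an isomorphism
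$$
\bigoplus_j\cC_{K_Y}(Y;P\otimes H^j_{H_0})[-j]\stackrel{\sim}{\longrightarrow}\cC_{N_Y}(Y;P).
$$
Restriction to $Y$ therefore has components
$$
r^j_Y:\cC_K(Z;P)\longrightarrow\nu_{Y*}\cC_{K_Y}(Y;P\otimes H^j_{H_0})[-j].
$$

We shall replace truncation in $H^*_{H_0}$ by projection onto the ideal $J_Y$. By a \emph{projection} for $Y$ we mean a map $\delta_Y:H^*_{H_0}\to D^*_Y$ of graded $\pi_0K_Y$-modules, with each $D^j_Y$ free of finite rank over $R$, which induces an isomorphism $J_Y(k)\to D^*_Y\otimes k$ for every residue field $k$. Call a good ring \emph{admissible} if projections exist for all $Y\in I_Z$ and, recursively, it is admissible for each $(K_Y,Y)$.

\begin{lemma}
Good fields and good complete discrete valuation rings are admissible. So is $\zz[1/N]$ when $N$ is sufficiently divisible.
\end{lemma}

\begin{proof}
Over a field, Maschke's theorem gives an equivariant idempotent of $H^j_{H_0}$ with image $J^j_Y$. Over a complete ring, lift such an idempotent from the residue field. Over a good ring $\zz[1/N]$, the algebra $H^*_{H_0}/J_Y$ is noetherian, so a single integer kills its torsion. Once this integer is inverted, $J_Y$ is a direct summand, and we may average a retraction onto it. Only finitely many such algebras occur in the recursion.
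\end{proof}

Let $R$ be admissible. Fix traces, Leray--Hirsch classes and projections at all stages of the recursion. By induction on $\dim K$ we construct complexes $\cE(Z;P)$ and morphisms
$$
\cE(Z;P)\stackrel{\lambda}{\longrightarrow}\cC_K(Z;P)\stackrel{\kappa}{\longrightarrow}\cE(Z;P).
$$
Suppose that this has been done for each $(K_Y,Y)$ and all coefficient modules, and write $\kappa_Y$ for the second morphism in that case.

\begin{definition}
\label{defn of v}
Put
$$
\cB(Z;P)=\bigoplus_{Y\in I_Z}\bigoplus_j\nu_{Y*}\cE(Y;P\otimes D^j_Y)[-j].
$$
The sum is finite in each degree. Let $\rho:\cC_K(Z;P)\to\cB(Z;P)$ have components $\kappa_Y\delta_Yr^j_Y$, and complete it to a distinguished triangle
$$
\cE(Z;P)\stackrel{\lambda}{\longrightarrow}\cC_K(Z;P)\stackrel{\rho}{\longrightarrow}\cB(Z;P).
$$
Let $V^*(Z;P)\subset H^*_K(Z;P)$ be the kernel of the map induced by $\rho$.
\end{definition}

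\begin{theorem}
\label{main}
For any action and any admissible ring, the complex $\cE(Z;P)$ is minimal, and the morphism
$$
\theta:\cE(Z;P)\longrightarrow\cE(Z;P^*)^\vee
$$
induced by \textup{(\ref{pairing})} is an isomorphism. Let $\kappa$ be the composite of the morphism $\cC_K(Z;P)\to\cE(Z;P^*)^\vee$ with $\theta^{-1}$. Then $\kappa\lambda=\id$, so that
\begin{equation}
\label{decomp}
\cC_K(Z;P)\cong\cE(Z;P)\oplus\cB(Z;P),
\end{equation}
and $\kappa$ maps $V^*(Z;P)$ isomorphically onto $H^*(X;\cE(Z;P))$. Up to isomorphism, $\cE(Z;P)$ is independent of the choices made.
\end{theorem}

\begin{remark}
\label{explicit}
Over a field, the kernel of $\kappa_Y$ on cohomology is the annihilator of the corresponding space $V^*$ for the dual coefficients. So the subspace can be defined recursively without mentioning sheaves:
$$
V^*(Z;P)=\Big\{\eta\ :\ \int_Y\delta_Yr^j_Y(\eta)\cdot v=0\ \text{ for all }Y,\ j\text{ and }v\in V^*\big(Y;(P\otimes D^j_Y)^*\big)\Big\}.
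$$
Likewise (\ref{decomp}) computes the stalks of $\cE$ recursively from the ideals (\ref{generators}).
\end{remark}

\subsection{Proof of theorem \ref{main}}

Our choices over $R$ reduce to valid choices over each residue field, and by induction the morphism $\rho$ is compatible with reduction. Minimality, and the invertibility of $\theta$, can be tested after reduction. So in proving these two statements we may assume that $R=k$ is a field. Abbreviate the three complexes to $\cE$, $\cC$ and $\cB$.

\begin{lemma}
\label{rho}
The complex $\cB$ is even, and $\rho:J_x(\cC)\to J_x(\cB)$ is an isomorphism for every singular point $x$.
\end{lemma}

\begin{proof}
Let $S$ be the stratum of $x$, and let $\cA=\cE(Y;P\otimes D^j_Y)$. This complex is minimal by induction, and it is zero for odd $j$. By Lemma \ref{loci}, $\nu_{Y*}\cA$ is constructible. Up to even shifts, its stalk and costalk at $x$ are the sums of those of $\cA$ at the points $y$ over $x$. So $\cB$ is even.

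Similarly $J_x(\nu_{Y*}\cA)$ is the sum, over these points $y$, of the spaces of germs at $y$ which vanish off $\nu_Y^{-1}(S)$. Near $y$ the set $\nu_Y^{-1}(S)$ lies in the stratum of $y$. So if $y\notin X_Y^\circ$, its contribution lies in $J_y(\cA)=0$. If $y\in X_Y^\circ$, then $\cA$ is a local system near $y$. The contribution is then the whole stalk if $y$ is generic, and zero otherwise.

If $x$ has no generic preimage, then $J_x(\cB)=0$, and $J_x(\cC)=0$ by Lemma \ref{loci} and Proposition \ref{nullcone}. Otherwise it has exactly one, represented by some $z\in Y$. The stabiliser of $z$ in $K_Y$ is the finite group $\Gamma=\pi_0K_z$, and $\kappa_Y$ is an isomorphism near this point. So the map in question is identified with
$$
1\otimes\delta_Y:(P\otimes J_Y(k))^\Gamma\longrightarrow(P\otimes D^*_Y)^\Gamma,
$$
which is an isomorphism by the choice of $\delta_Y$.
\end{proof}

We now show by induction over the strata, for $P$ and $P^*$ together, that $\cE$ is minimal and $\theta$ is an isomorphism. Over $X^\circ$ we have $\cB=0$, and both statements follow from the end of \S\ref{traces}. Suppose that they hold on an open union of strata $U$, and add a stratum $S$ with $U\cup S$ open. Let $x\in S$.

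Over $U$ the isomorphism $\theta$ factors through $\lambda$, so the triangle in Definition \ref{defn of v} splits there. Hence
$$
\rho:H^*(U_x\setminus S;\cC)\longrightarrow H^*(U_x\setminus S;\cB)
$$
is surjective. Compare the sequences (\ref{ses1}) and (\ref{ses2}) for the even complexes $\cC$ and $\cB$. By Lemma \ref{rho}, $\rho$ is surjective on the outer terms, so it is surjective on the stalk and on the costalk at $x$. The stalk and costalk of $\cE$ are therefore the kernels of these two maps, and in particular they are even. Moreover $J_x(\cE)$ injects into the kernel of $\rho$ on $J_x(\cC)$, which is zero. Thus $\cE$ is minimal on $U\cup S$, and the same holds with $P^*$ in place of $P$. By parts (1) and (2) of Lemma \ref{minimal}, $\theta$ is an isomorphism on $U\cup S$. This completes the induction.

Returning to $R$, we have $\kappa\lambda=\theta^{-1}\theta=\id$. This gives (\ref{decomp}) and the statement about $V^*$. If $\cE'$ and $\kappa'$ arise from other choices, then $\kappa'\lambda:\cE\to\cE'$ is an isomorphism by Lemma \ref{minimal}(2). \qed

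\subsection{Comparison with intersection cohomology}

We need one known fact in characteristic zero. Let a connected reductive group act linearly on a smooth projective variety, with a stable point. Then the rational intersection cohomology complex of the quotient is a summand of the push-down of the equivariant constant sheaf on the semistable set \cite[Theorem 3.4]{woolf}.

Applied to $\pp(\cc\oplus W_z)$, this shows that $\IC(W_z\git H_0^\cc;\qq)$ has even stalk at the vertex, where $H_0=(K_z)_0$. Now tensor with $P$, take $\pi_0K_z$-invariants and use duality. We find that over a field of characteristic zero,
\begin{equation}
\label{char zero}
\IC\big(X;\cC_K(Z;P)|_{X^\circ}\big)\text{ is even.}
\end{equation}

\begin{theorem}
\label{comparison}
For any action and any admissible ring $R$, the following are equivalent.
\begin{enumerate}
\item $\cE(Z;R)\cong\IC(X;R)$.
\item $\IC(X;R)$ is a direct summand of $\cC_K(Z;R)$.
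\item $\IC(X;k)$ is even for every residue field $k$.
\end{enumerate}
They hold if $R$ is a field of characteristic zero. When they hold, $\kappa$ restricts to an isomorphism
$$
V^*(Z;R)\stackrel{\sim}{\longrightarrow}\IH^*(X;R),
$$
and for $\eta,\zeta\in V^*(Z;R)$ of complementary degrees the intersection pairing of $\kappa\eta$ with $\kappa\zeta$ is $\int_Z\eta\zeta$.
\end{theorem}

\begin{proof}
By (\ref{decomp}), (1) implies (2). If (2) holds then $\IC(X;R)$ is even. As its stalks and costalks are free, its reduction to $k$ still satisfies support and cosupport, and this gives (3). By Lemma \ref{minimal}(3), (3) implies (1). In characteristic zero, (3) is a case of (\ref{char zero}). Finally, $\theta$ extends the orientation of $X^\circ$, so it is the morphism which defines the intersection pairing.
\end{proof}

The endomorphisms of $\IC(X;R)$ are scalars. So in the last assertion $\kappa$ may be replaced by any morphism $\cC_K(Z;R)\to\IC(X;R)$ which is the identity over $X^\circ$. Over $\qq$ this includes the Kirwan maps of \cite{kw,kw2}.

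\begin{proposition}
\label{torsion}
Let $p$ be good and $P=R=\zz_p$. The complexes $\cE(Z;\zz_p)$ and $\cE(Y;D^j_Y)$ in \textup{(\ref{decomp})} are all intersection cohomology complexes if and only if the ring
$$
Q_z=\big(H^*_{(K_z)_0}/J_z(\zz_p)\big)^{\pi_0K_z}
$$
is torsion-free for every $z\in Z$. In particular the conditions of Theorem \ref{comparison} hold over $\ff_p$ and $\zz_p$ for all but finitely many $p$, and over $\zz[1/N]$ for sufficiently divisible $N$.
\end{proposition}

\begin{proof}
By Proposition \ref{nullcone}, $Q_z$ is torsion-free exactly when $J_{[z]}(\cC)$ has the same graded dimension over $\ff_p$ as over $\qq_p$. Compute both from (\ref{decomp}), as in the proof of Lemma \ref{rho}. A generic preimage of a singular point contributes equally to the two. All other contributions, including that of $\cE(Z;\zz_p)$, vanish over $\ff_p$.

Each stratum of $X_Y$ coincides, near some of its points, with the preimage of a stratum of $X$. So the other contributions all vanish over $\qq_p$ exactly when all the complexes in the statement become minimal over $\qq_p$. By (\ref{char zero}) and Lemma \ref{minimal}(3), this is equivalent to their satisfying support and cosupport over $\qq_p$. By freeness it is equivalent to the same conditions over $\zz_p$.

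Finally, finitely many rings $Q_z$ occur, and each is obtained by base change from a noetherian $\zz[1/N]$-algebra. So they have torsion for only finitely many $p$.
\end{proof}

\subsection{Example}

Fix a prime $p$, and let $a,b$ be a basis of the characters of $K=(S^1)^2$. Let $K$ act on $\cc^2\oplus\cc^p\oplus\cc^p$ with weights $a$, $b$ and $-a-b$ on the three summands. Extend the action to $M=\pp^2\times\pp^p\times\pp^p$, and choose $\mu$ to vanish at the origin $o$. All stabilisers are connected, so every prime is good.

The action on $Z\setminus\{o\}$ is free near $o$, and $S=\{[o]\}$ has $n_S=2p$. By (\ref{generators}) and (\ref{decomp}), the stalk of $\cE(Z;k)$ at $[o]$ is
$$
k[a,b]/\big(a^2,\ b^p,\ (a+b)^p\big).
$$
In characteristic $p$ the third relation is redundant, and $ab^{p-1}$ is a non-zero class of degree $n_S$. So support fails, and $\IC(X;\ff_p)$ is not a summand of $\cC_K(Z;\ff_p)$. The algebra behind this example is the familiar failure of the Lefschetz property for monomial complete intersections modulo $p$; see \cite{lz}.

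\section{The cosupport condition}
\label{cosupport}

Let $c_z$ be the complex codimension of $\cN_z$ in $W_z$. Following \cite{kw}, the action is \emph{almost-balanced} if $2c_z>n_S$ whenever $z$ lies over a singular stratum $S$. It is \emph{weakly balanced} if, in addition, each $(K_Y,Y)$ is almost-balanced. Kiem and Woolf use the coarser stratification by infinitesimal orbit types. The conditions agree, because adding to $W_z$ a summand of dimension $e$ fixed by $(K_z)_0$ increases both $c_z$ and $n_S$ by $e$.

If $K_z$ is infinite and the weights of $W_z$ are symmetric about the origin, the inequality holds at $z$. Indeed $\cN_z$ is covered by the spaces $G\times_{\mathsf B}W^{\beta>0}$ of Proposition \ref{nullcone}, and counting dimensions gives $2c_z\geq n_S+\operatorname{rank}K_z$.

\subsection{Splitting at arbitrary primes}

Let the action be almost-balanced, and let $R$ be any principal ideal domain. The group $H^i(W_z,W_z\setminus\cN_z;R)$ is a Borel--Moore homology group of $\cN_z$. It vanishes for $i<2c_z$ and is free for $i=2c_z$. By (\ref{stalks}) and the spectral sequence over $BK_z$, the complex $\cC_K(Z;P)$ satisfies cosupport, and its costalks in degree $n_S+1$ are torsion-free. In particular the unit over $X^\circ$ extends uniquely to a morphism
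$$
\lambda_0:\IC(X;R)\longrightarrow\cC_K(Z;R).
$$
For $R=\qq$ this is the morphism of \cite[\S4]{kw}.

\begin{theorem}
\label{all primes}
For an almost-balanced action and any principal ideal domain $R$, the following are equivalent.
\begin{enumerate}
\item $\lambda_0$ has a left inverse.
\item $\lambda_0:\IH^*(X;R)\to H^*_K(Z;R)$ is a split injection.
\item Some linear form on $H^{2n}_K(Z;R)$ takes the value $1$ on $\pt$.
\end{enumerate}
When they hold, $\IC(X;R)\to\IC(X;R)^\vee$ is an isomorphism, and the intersection pairing of $\alpha$ with $\alpha'$ is $\int_Z\lambda_0\alpha\cdot\lambda_0\alpha'$.
\end{theorem}

\begin{proof}
Clearly (1) implies (2). The map $\lambda_0$ sends the generator of $\IH^{2n}(X;R)\cong R$ to $\pt$, so (2) implies (3).

Assume (3), choose a trace, and abbreviate the two complexes to $\IC$ and $\cC$. The stalks of $\IC^\vee$ along a singular stratum $S$ vanish in degrees greater than $n_S$, and are torsion in degree $n_S$. The complex $\jmath_S^!\cC[1]$ lies in degrees $\geq n_S$, and is torsion-free in degree $n_S$. So the last term of (\ref{homs}) vanishes, and the unit over $X^\circ$ extends to a morphism $\lambda_1:\IC^\vee\to\cC$.

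Pairing with $\lambda_1$ by means of (\ref{pairing}) gives a morphism $\kappa_1:\cC\to\IC^{\vee\vee}=\IC$. The endomorphisms of $\IC$, and hence those of $\IC^\vee$, are determined by their restrictions to $X^\circ$. So $\kappa_1\lambda_0=\id$, and $\kappa_1\lambda_1$ is inverse to $\IC\to\IC^\vee$. The formula for the pairing follows from the uniqueness of this last morphism.
\end{proof}

The bad primes cannot be ignored. If the action is generically free and some point of $Z$ has a finite stabiliser $\Gamma$, then $\pt$ is $|\Gamma|$ times the Thom class of its orbit. So (3) forces $|\Gamma|$ to be invertible.

\subsection{The truncated subspace}

For a good ring $R$ put
$$
V^*_{\tr}(Z;R)=\{\eta\in H^*_K(Z;R)\ :\ r^j_Y\eta=0\text{ for all }Y\in I_Z\text{ and }j\geq n_Y\}.
$$
The condition says that $\eta|_Y$ has degree less than $n_Y$ in the factor $H^*_{H_0}$, and it does not depend on the Leray--Hirsch classes. For $R=\qq$ this is the subspace of \cite[Definition 4.6]{kw}.

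\begin{theorem}
\label{balanced}
Let the action be almost-balanced.
\begin{enumerate}
\item If $R$ is admissible, then the conditions of Theorem \ref{comparison} hold, and $V^*(Z;R)$ is the image of $\lambda_0$. In particular it is independent of all choices.
\item If the action is weakly balanced and $R$ is good, then $\lambda_0$ is an isomorphism from $\IH^*(X;R)$ onto $V^*_{\tr}(Z;R)$.
\item Let the action be weakly balanced, and let $R$ be any subring of $\qq$ over which a trace exists and $H^*_K(Z;R)$ is torsion-free. Then $\lambda_0$ is an isomorphism from $\IH^*(X;R)$ onto $V^*_{\tr}(Z;\qq)\cap H^*_K(Z;R)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The complex $\cE(Z;R)$ satisfies cosupport, being a summand of $\cC_K(Z;R)$. It is even and self-dual, so it also satisfies support. Hence it is $\IC(X;R)$, and $\lambda=\lambda_0$ by uniqueness.

(2) The map $\lambda_0$ is injective by Proposition \ref{trace exists} and Theorem \ref{all primes}. Let $j\geq n_Y$. Consider a sheet of $\nu_Y^{-1}(S)$, of codimension $2e$ in a stratum $S'$ of $X_Y$. Then $n_S=n_Y+n_{S'}+e$. Since $(K_Y,Y)$ is almost-balanced, the costalk of $\cC_{K_Y}(Y;H^j_{H_0})[-j]$ along this sheet lies in degrees at least $j+n_{S'}+2e\geq n_S$. The target of $r^j_Y$ vanishes on $X^\circ$, so (\ref{homs}) shows that it receives no non-zero morphism from $\IC(X;R)$. Thus the image of $\lambda_0$ lies in $V^*_{\tr}$.

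Equality can be checked after completing $R$ at each maximal ideal, so we may assume that $R$ is admissible. By cosupport, $J_Y$ and hence $D^*_Y$ vanish in degrees $\leq n_Y$. Therefore $V^*_{\tr}(Z;R)\subset V^*(Z;R)$, which is the image of $\lambda_0$ by (1).

(3) The image of $\lambda_0$ is a direct summand by Theorem \ref{all primes}, and it spans $V^*_{\tr}(Z;\qq)$ by (2).
\end{proof}

\subsection{Example}

We show that part (2) is false for almost-balanced actions, even over $\qq$. Let $K=SU(3)$, let $W=(\cc^3)^4\oplus(\cc^3)^*$, and let $M=\pp(\cc\oplus W)$ with origin $o$.

The identity component of the stabiliser of a point of $Z$ fixes a vector representing that point. Away from $o$ it is therefore trivial or conjugate to $SU(2)$, and the weights of $SU(2)$ are always symmetric. The nullcone in $W$ consists of the configurations in which the four vectors lie in a line or a plane annihilated by the covector. These two families have dimensions $8$ and $11$. So $c_o=4$, whereas $\dim_\cc W\git SL_3=7$. Hence the action is almost-balanced.

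The invariants of $W$ are generated by four determinants $\Delta_i$ and four contractions $m_i$, subject to Cramer's relation $\sum\pm\Delta_im_i=0$. Thus $W\git SL_3$ is the cone over a smooth six-dimensional quadric, and $H^6_{[o]}(\IC(X;\qq))=\qq$. The map $H^*_K(Z)\to H^*_{[o]}(\cC_K(Z;\qq))=H^*_K$ is onto, and $\IC(X;\qq)$ is a summand of $\cC_K(Z;\qq)$. So some class in $\IH^6(X;\qq)$ has non-zero germ at $[o]$.

On the other hand $o$ lies in a fixed locus $Y$ with $H_0=SU(2)$ and $N_Y\cong U(2)$. At a generic point of $Y$ the slice $W_z$ is $(\cc^2)^3$, so $n_Y=3$. The generator $c_3$ of $H^6_K$ restricts to $-c_1c_2\in H^*_{U(2)}$, which has a non-zero component of degree $4$ in $H^*_{SU(2)}$. So every class in $V^6_{\tr}(Z;\qq)$ vanishes at $o$. Consequently no morphism $\cC_K(Z;\qq)\to\IC(X;\qq)$ maps $V^*_{\tr}(Z;\qq)$ onto $\IH^*(X;\qq)$.

\section{Moduli spaces of bundles}
\label{bundles}

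Fix a compact Riemann surface of genus $g\geq2$, a rank $r\geq2$ and a degree $d$. Put $m=\gcd(r,d)$. Let $K=PU(r)$ act by conjugation on
$$
Z=\Big\{(A_i,B_i)\in U(r)^{2g}\ :\ \prod_i[A_i,B_i]=e^{2\pi\sqrt{-1}\,d/r}\Big\}.
$$
Then $X=Z/K$ is the moduli space of semistable bundles \cite{ns}, and $X^\circ$ is the stable locus. The set $Z$ is the zero set of a moment map on a neighbourhood in $U(r)^{2g}$ \cite{jeffrey,amm}. The symplectic slice at a polystable bundle $E$ is $H^1(\operatorname{End}E)$, and the action is weakly balanced \cite[\S7]{kiem}. The rational intersection Betti numbers of $X$ are computed in \cite{mr}.

\begin{theorem}
\label{moduli}
Let $R$ be a subring of $\qq$.
\begin{enumerate}
\item If $m$ is invertible in $R$, then $\IH^*(X;R)$ is free, its intersection pairing is unimodular, and $\lambda_0$ maps it isomorphically onto $V^*_{\tr}(Z;\qq)\cap H^*_K(Z;R)$.
\item If $m$ is not invertible in $R$ and $(r,g)\neq(2,2)$, then $\lambda_0$ is not injective on $\IH^{2n-2}(X;R)$.
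\end{enumerate}
Hence for $(r,g)\neq(2,2)$ the group $\IH^*(X;\zz)$ has $p$-torsion if and only if $p$ divides $m$.
\end{theorem}

\begin{proof}
(1) By \cite{daskalopoulos,rade}, $H^*_{U(r)}(Z;\zz)$ is the gauge-equivariant cohomology of the space of semistable holomorphic structures. Atiyah and Bott show that this is torsion-free \cite[\S\S7, 9]{ab}. The centre $U(1)$ acts with weight $r$ on the determinant of a fibre, and with weight $d+r(1-g)$ on the determinant of cohomology. So some $u\in H^2_{U(r)}(Z;\zz)$ restricts to $m$ times the generator of $H^2_{U(1)}$. By the Leray--Hirsch theorem $H^*_{U(r)}(Z;R)=H^*_K(Z;R)[u]$, and hence $H^*_K(Z;R)$ is torsion-free.

It remains to find a trace. Let $x_1,\dots,x_r$ be the standard characters of the diagonal torus of $U(r)$. The classes $y_i=mx_i-u$ vanish on $BU(1)$, so they descend to $H^2_T(Z;\zz)$. On a free orbit $Kz$ we have $ru=m\sum x_i$. So on the flag manifold $T\backslash Kz$ the $y_i$ are $m$ times the Chern classes of the tautological line bundles, and $\sigma=\prod y_i^{r-i}$ has integral $\pm m^{r(r-1)/2}$. The stabilisers of $T$ on $U(r)^{2g}$ are connected, so $T$ acts freely on $\mu^{-1}(\xi)$. Lemma \ref{shift} now gives a trace, and (1) follows from Theorems \ref{all primes} and \ref{balanced}(3).

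(2) Counting dimensions of direct sums gives $n_S\geq2(r-1)(g-1)-1\geq3$ for every singular stratum. By support, the cohomology of $\IC(X;R)$ on $X\setminus X^\circ$ vanishes in degrees $\geq2n-3$. So there is an injection
$$
H_2(X^\circ;R)\cong H^{2n-2}_c(X^\circ;R)\hookrightarrow\IH^{2n-2}(X;R).
$$
We construct a $2$-torus $\Theta\subset X^\circ$ whose class is non-zero and is killed by $\lambda_0$.

Let $F$ be a stable bundle of rank $r/m$ and degree $d/m$. The point $F^{\oplus m}$ has stabiliser $H=PU(m)$, and its symplectic slice is $W=\mathfrak{gl}_m^{\,e}$, where $e=\dim H^1(\operatorname{End}F)\geq2$. Identify a neighbourhood of this point in $X$ with $W\git H^\cc$, and let $\pi$ be the quotient map of $W$. Let $\zeta$ be a primitive $m$th root of unity. Choose $A,B\in U(m)$ with $A^m=B^m=1$ and $AB=\zeta BA$; they act irreducibly on $\cc^m$. The point $\pi(aA,bB,0,\dots,0)$ depends only on $(a^m,b^m)$, and it defines a section of the map
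$$
f:W\git H^\cc\to\cc^2,\qquad f(X_1,\dots,X_e)=\tfrac1m\big(\operatorname{Tr}X_1^m,\operatorname{Tr}X_2^m\big).
$$
Let $\Pi\cong\cc^2$ be the image of this section. Its part $\Pi^\circ$ with $ab\neq0$ lies in $X^\circ$. Let $\Theta\subset\Pi^\circ$ be the torus $|a|=|b|=1$.

The tuples $(aA,bB,0,\dots,0)$ lie in the zero set of the moment map. So the principal $K$-bundle $Z|_{X^\circ}$ restricts on $\Theta$ to the flat bundle with holonomies $A\otimes1$ and $B\otimes1$. Their commutator is $\zeta$. Hence the obstruction to lifting the structure group to $SU(r)$, a class in $H^2(X^\circ;\zz/r)$, takes a value of order $m$ on $\Theta$. (This is the Brauer obstruction to a universal bundle; compare \cite{bbgn}.) As $m$ is not invertible in $R$, the class of $\Theta$ in $H_2(X^\circ;R)$ is non-zero.

Its image under $\lambda_0$ is the pull-back to $Z$ of the Thom class of $\Theta$. Let $C$ be the closure of $\pi^{-1}(\Pi^\circ)$ in $W$. This invariant subvariety has a class
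$$
[C]\in H^{2n-4}_H\big(W,W\setminus\pi^{-1}\Pi;\zz\big).
$$
Let $\tau\in H^2(\cc^2,\cc^2\setminus f(\Theta);\zz)$ be the Thom class of the unit torus. Since $\pi$ is a principal bundle over the stable locus, $[C]\cdot\pi^*f^*\tau$ is, up to sign, the Thom class of $\pi^{-1}\Theta$. For a large closed ball $\mathbb B\subset\cc^2$ we have $H^2(\cc^2,\cc^2\setminus\mathbb B)=0$. So this Thom class dies in equivariant cohomology with supports in the preimage of the compact set $\Pi\cap f^{-1}\mathbb B$. Restricting to the zero set of the moment map and extending by zero, we see that it vanishes in $H^*_K(Z;\zz)$. This proves (2).

For the last assertion, (1) with $R=\zz[1/m]$ excludes $p$-torsion when $p\nmid m$. When $p\mid m$, apply (2) to $\zz_{(p)}$. The kernel of $\lambda_0$ is non-zero, and it is torsion by (1) with $R=\qq$.
\end{proof}

\end{document}
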